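\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb}
\usepackage[a4paper,margin=.92in]{geometry}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newenvironment{proof}[1][Proof]{\par\noindent\textit{#1.}\ }{\unskip\nobreak\hfill\(\square\)\par\medskip}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\PP}{\mathcal P}
\newcommand{\up}{\mathsf u}
\newcommand{\dn}{\mathsf d}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}
\begin{center}
{\LARGE\bfseries The Smith form of the chromatic-join matrix\\[.16em]
by insertion of arcs\par}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We give a short, self-contained proof of Argunov's theorem, conjectured
by Miller and Stanton, on the special Smith form over \(\ZZ[X,Y]\) of the
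chromatic-join matrix. Inserting one arc carries the row operations of
order \(n-1\) to order \(n\) and settles every row but the last. The last
operation is first written with rational coefficients. A degree count
shows that the resulting quotient matrix is unimodular, and one column of
its inverse then shows that these coefficients are polynomials. No theory
of Jones--Wenzl projectors is used. The bound on their denominators, on
which the earlier proof rests, comes out as a corollary.
\end{abstract}

\section{Matchings and polynomials}

Place points \(1,\dots,2n\) on a line, \(n\ge1\), and let \(\PP_n\) be the
set of their noncrossing perfect matchings. It has
\(C_n=\binom{2n}{n}/(n+1)\) elements. Writing \(\up\) at the left end of
each arc and \(\dn\) at its right end turns \(P\in\PP_n\) into a Dyck
path, whose greatest height we call \(h(P)\). We order \(\PP_n\)
lexicographically with \(\dn<\up\). The last matching is the
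\emph{rainbow} \(R_n=\up^n\dn^n\), the only one with a single peak
\(\up\dn\).

For \(d\ge2\) let \(\Psi_d(x)\) be the monic polynomial with the simple
roots \(2\cos(\pi j/d)\), where \(0<j<d\) and \(\gcd(j,d)=1\). Let
\([0]=0\), \([1]=1\) and \([m+1]=x[m]-[m-1]\), so that
\([m](2\cos\theta)=\sin m\theta/\sin\theta\). Comparison of roots gives
\begin{equation}\label{eq:cyc}
 [m]=\prod_{d\mid m,\ d>1}\Psi_d,\qquad
 \Phi_d(w^2)=w^{\varphi(d)}\,\Psi_d(w+w^{-1}),
\end{equation}
where \(\Phi_d\) is the cyclotomic polynomial. In particular \(\Psi_d\)
has integer coefficients. We have \(\Psi_2=x\), and we set \(B_2(z)=z\).
For \(d>2\) the roots of \(\Psi_d\) come in opposite pairs, so
\(\Psi_d(x)=B_d(x^2)\) with \(B_d\in\ZZ[z]\) monic. The diagonal entries
will be
\[
 b_k=B_2(XY)\,B_3(XY)\cdots B_{k+1}(XY)\ \in\ S=\ZZ[X,Y].
\]

\section{The chromatic-join matrix}

Regard a noncrossing partition \(\pi\) of \(\{1,\dots,n\}\) as the
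permutation whose cycles are its blocks in increasing order. The cycles
of \(\pi^{-1}\circ(1\,2\,\dots\,n)\) form the Kreweras complement
\(\pi'\). The chromatic-join matrix is
\[
 (J_n)_{\pi,\rho}=X^{|\pi\vee\rho|}\,Y^{|\pi'\vee\rho'|},
\]
where \(\vee\) is the join among all set partitions and \(|\cdot|\) is the
number of blocks. The following statement is Conjecture~1 of Miller and
Stanton \cite{ms} and Theorem~1 of Argunov \cite{arg}.

\begin{theorem}\label{thm:main}
There are matrices \(M,M'\) over \(\ZZ[X,Y]\), both of determinant \(1\),
such that \(MJ_nM'\) is diagonal with entries \(b_{h(P)}\),
\(P\in\PP_n\), listed by nondecreasing height. Each entry divides the
next, so this is a special Smith form of \(J_n\).
\end{theorem}

We use the standard picture of the entries. Gap \(i\) lies between the
points \(i\) and \(i+1\), and gaps \(0\) and \(2n\) are identified through
infinity. Odd gaps are black and even gaps are white. Let \(x_i=X\) for
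odd \(i\) and \(x_i=Y\) for even \(i\). Joining \(2j\) to \(2\pi(j)-1\)
for each \(j\) is the usual bijection from noncrossing partitions to
\(\PP_n\). The arcs cut a half-plane into regions. The boundary of a
region passes from the \(j\)th black gap to the \(\pi(j)\)th, or from the
\(j\)th white gap to the \(\pi^{-1}(j+1)\)th. So the black regions are the
blocks of \(\pi\), and the white regions are those of \(\pi'\).

Now draw \(P\) above the line and \(Q\) below it. Gluing regions along the
gaps forms the two joins. With matchings as indices, the entries of
\(J_n\) are therefore
\[
 \ip PQ=X^{\#\text{black regions}}\;Y^{\#\text{white regions}} .
\]
The total degree of \(\ip PQ\) exceeds the number of closed curves by one.
It is \(n+1\) if \(P=Q\) and smaller otherwise. Hence
\begin{equation}\label{eq:top}
 \det J_n=\Bigl(\text{a monomial of degree }\tbinom{2n}{n}
 \text{ with coefficient }1\Bigr)+\text{terms of lower degree}.
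\end{equation}
Thus \(\ip{\cdot}{\cdot}\) extends to a nondegenerate symmetric bilinear
form on the space \(K\PP_n\) with basis \(\PP_n\) over
\(K=\mathbb Q(X,Y)\).

Determinant formulas for \(J_n\) and its one-variable specialization were
found by Ko and Smolinsky \cite{ks}, Dahab \cite{dahab}, and Di Francesco,
Golinelli and Guitter \cite{dfgg}. The only earlier proof of
Theorem~\ref{thm:main} that we know is Argunov's. It places two-coloured
Jones--Wenzl projectors of several sizes in every row, evaluates their
closures on the sphere, and combines them by a B\'ezout identity with one
term for each size. The integrality of those row operations is imported
from Hazi's denominator theorem \cite[\S4]{hazi}, which in turn uses the
one-colour theorem of Webster \cite{webster}.

From \cite{arg} we keep the aim of a factorization \(LJ_n=DV\), the idea
of making a leading coefficient equal to one by a B\'ezout identity, and
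the degree count for \(\det V\). Two steps are new. An induction on \(n\)
leaves only the rainbow row to be constructed, and the integrality of
that row is read off from the factorization itself, in
\eqref{eq:column} below. These steps replace the denominator theorem and
the analysis of projectors inside a diagram. The four lemmas that we need
are elementary and known in other forms; each is proved here in full.

\section{Elimination by insertion of arcs}

Let \(n\ge2\) and \(1\le i\le 2n-1\). For \(P\in\PP_{n-1}\), obtain
\(\iota_iP\in\PP_n\) by inserting \(\up\dn\) so that it occupies positions
\(i,i+1\). The map \(\iota_i\) is strictly increasing, since inserting
the same letters at the same place in two words does not change the first
pair of letters in which they differ.

In the other direction, let \(Q\in\PP_n\). If \(\{i,i+1\}\) is an arc of
\(Q\), let \(\kappa_iQ\) be \(x_i\) times the matching left by deleting
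it. Otherwise obtain \(\kappa_iQ\) by splicing the two arcs that end at
\(i\) and \(i+1\) and deleting these two points. Extend \(\iota_i\) and
\(\kappa_i\) linearly. They are the familiar cup and cap maps; compare
\cite{ks}.

\begin{lemma}\label{lem:adj}
For \(v\in K\PP_{n-1}\) and \(v'\in K\PP_n\) we have
\(\ip{\iota_iv}{v'}=\ip{v}{\kappa_iv'}\).
\end{lemma}
\begin{proof}
Draw \(\iota_iP\) above \(Q\) and push the inserted arc below the line.
If \(\{i,i+1\}\) is not an arc of \(Q\), this deforms the picture into
that of \(P\) above \(\kappa_iQ\). If it is an arc of \(Q\), the two small
arcs bound a region of weight \(x_i\), which we erase. The other regions
keep their colours.
\end{proof}

Let \(g_n\in K\PP_n\) be the vector dual to the rainbow: for every \(v\),
the pairing \(\ip{v}{g_n}\) is the coefficient of \(R_n\) in \(v\). Its
coordinates form the last column of \(J_n^{-1}\). We need the value of
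only one of them, the coefficient \(\gamma_n\) of \(R_n\) in \(g_n\).
Define \(q_i\in S\) by \(q_0=0\), \(q_1=1\) and
\(q_{i+1}=x_iq_i-q_{i-1}\).

\begin{lemma}\label{lem:corner}
For \(n\ge1\) we have \(\gamma_n=1/(Yq_{n+1})\).
\end{lemma}
\begin{proof}
For \(n=1\) we have \(J_1=(XY)\) and \(q_2=X\). Let \(n\ge2\). For
\(1\le i\le n\) put
\[
 E_i=\iota_iR_{n-1}=\up^i\,\dn\,\up^{n-i}\,\dn^{n-1},
\]
and let \(a_i\) be the coefficient of \(E_i\) in \(g_n\). Then
\(E_n=R_n\) and \(a_n=\gamma_n\). Put \(a_0=0\).

Fix \(i\le n\). We list the matchings \(Q\) for which \(\kappa_iQ\) is a
multiple of \(R_{n-1}\). One is \(E_i\), with multiplier \(x_i\). Any
other has multiplier \(1\), and arises by cutting an arc of \(R_{n-1}\)
and leading the two loose ends to gap \(i-1\). This can be done without
crossings exactly when the arc borders the region at that gap, and then in
only one way. The bordering arcs are the one starting at \(i-1\), if
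\(i>1\), and the one starting at \(i\), if \(i<n\). They give \(E_{i-1}\)
and \(E_{i+1}\).

By Lemma~\ref{lem:adj},
\(\ip{g_{n-1}}{\kappa_ig_n}=\ip{\iota_ig_{n-1}}{g_n}\). The left side is
the coefficient of \(R_{n-1}\) in \(\kappa_ig_n\). The right side is the
coefficient of \(R_n\) in \(\iota_ig_{n-1}\), and the only peak of
\(R_n\) is at positions \(n,n+1\). Therefore
\[
 a_{i-1}+x_ia_i+a_{i+1}=0\quad(1\le i<n),\qquad
 a_{n-1}+x_na_n=\gamma_{n-1}.
\]
The first equations give \(a_i=(-1)^{i-1}q_ia_1\) for \(i\le n\), and the
last becomes \(\gamma_{n-1}=(-1)^{n-1}q_{n+1}a_1\). Hence
\(q_{n+1}\gamma_n=q_n\gamma_{n-1}\), which is \(1/Y\) by induction.
\end{proof}

This lemma is equivalent to the classical trace formula for the projector
\cite{wenzl}; see \cite[\S7]{arg}. The dual-basis viewpoint, with linear
recursions for the entries of the inverse Gram matrix, appears in Brannan
and Collins \cite{bc}. In one colour the ratios \(a_i/a_n\) were computed
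in \cite{fk,morrison}.

\begin{lemma}\label{lem:bezout}
For \(n\ge2\) there are \(\alpha,\beta\in S\) with
\(\alpha\,B_{n+1}(XY)+\beta\,b_n\gamma_n=1\).
\end{lemma}
\begin{proof}
Let \(t^2=XY\). The recurrences show that \(q_m=[m](t)\) for odd \(m\) and
\(q_m=(X/t)\,[m](t)\) for even \(m\). So \eqref{eq:cyc} and
Lemma~\ref{lem:corner} give
\begin{equation}\label{eq:T}
 b_n\gamma_n=
 \begin{cases}T(XY),&n\text{ odd},\\ T(XY)/Y,&n\text{ even},\end{cases}
 \qquad\text{where}\quad
 T=\prod_{\substack{2\le d\le n\\ d\,\nmid\, n+1}}B_d .
\end{equation}
It suffices to show that \(B_{n+1}\) and \(T\) generate the unit ideal of
\(\ZZ[z]\). This is a standard property of cyclotomic factors (compare
\cite[Lemma~3.5]{hazi}), proved as follows.

Suppose that both lie in a maximal ideal. Then \(B_{n+1}\) and some factor
\(B_d\) of \(T\) have a common root in an algebraically closed field.
Write this root as \((w+w^{-1})^2\). By \eqref{eq:cyc}, \(\zeta=w^2\) is a
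root of \(\Phi_d\) and of \(\Phi_{n+1}\). Hence \(\zeta^r=1\) for
\(r=\gcd(d,n+1)\). For each \(m\in\{d,n+1\}\) the integer \(r\) is a
proper divisor of \(m\), so \(\Phi_m(y)\) divides
\(1+y^r+\dots+y^{m-r}\) in \(\ZZ[y]\). Setting \(y=\zeta\) shows that
\(m/r\) vanishes in the field. But \(d/r\) and \((n+1)/r\) are coprime, a
contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We show by induction on \(n\) that for each \(P\in\PP_n\) there is a
vector \(\ell_P\), with coefficients in \(S\), such that
\begin{equation}\label{eq:rows}
 \ell_P=P+(\text{a combination of earlier matchings}),\qquad
 \ip{\ell_P}{Q}\in b_{h(P)}S\quad\text{for all }Q\in\PP_n .
\end{equation}

First observe what \eqref{eq:rows} implies even if the coefficients of the
\(\ell_P\) lie only in \(K\). Let \(L\) be the lower unitriangular matrix
with rows \(\ell_P\), and let \(D=\operatorname{diag}(b_{h(P)})\). Then
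\[
 LJ_n=DV\qquad\text{with }V\text{ a matrix over }S,
\]
and \(\det J_n=\det D\,\det V\). The part of \(\det D\) of top degree is a
power of \(XY\). By the path count in Lemma~\ref{lem:degree} below, its
degree is \(\binom{2n}{n}\). Comparison with \eqref{eq:top} gives
\(\det V=1\). Thus \(V^{-1}\) also has entries in \(S\).

For \(n=1\) take \(\ell_{R_1}=R_1\). Let \(n\ge2\). A matching
\(P\ne R_n\) has at least two peaks. Keep a highest one and delete
another. This writes \(P=\iota_iP'\) with \(h(P')=h(P)\), and we put
\[
 \ell_P=\iota_i\ell_{P'} .
\]
This vector has coefficients in \(S\). It satisfies \eqref{eq:rows}
because \(\iota_i\) is strictly increasing and
\(\ip{\ell_P}{Q}=\ip{\ell_{P'}}{\kappa_iQ}\).

For the rainbow \(R_n=\iota_nR_{n-1}\), take \(\alpha,\beta\) from
Lemma~\ref{lem:bezout} and put
\[
 \ell_{R_n}=\alpha\,B_{n+1}(XY)\,\iota_n\ell_{R_{n-1}}+\beta\,b_ng_n
 \ \in\ K\PP_n .
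\]
The coefficient of \(R_n\) is \(1\) by the choice of \(\alpha,\beta\), and
all other matchings are earlier. The pairing of the first summand with any
\(Q\) lies in \(B_{n+1}(XY)\,b_{n-1}S=b_nS\), by Lemma~\ref{lem:adj}. The
pairing of the second is \(\beta b_n\) or \(0\). So \eqref{eq:rows} holds
for all rows, and the observation above gives \(LJ_n=DV\) with \(V^{-1}\)
over \(S\).

It remains to see that \(b_ng_n\) has coefficients in \(S\). Regard
\(g_n\) as a column, and let \(e=(0,\dots,0,1)^{\mathsf T}\). We have
\(J_ng_n=e\) by definition, and \(Le=e\) because \(L\) is lower
unitriangular. Hence \(DVg_n=LJ_ng_n=e\). The last diagonal entry of
\(D\) is \(b_n\), so
\begin{equation}\label{eq:column}
 b_ng_n=V^{-1}e ,
\end{equation}
and the right side has entries in \(S\). This completes the induction.

Now \(L\) and \(V^{-1}\) are matrices over \(S\) of determinant \(1\), and
\(LJ_nV^{-1}=D\). Let \(\Pi\) be a permutation matrix that sorts the
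heights, with one row negated if necessary to make \(\det\Pi=1\). Take
\(M=\Pi L\) and \(M'=V^{-1}\Pi^{-1}\).
\end{proof}

For example, at \(n=2\) we have \(B_3(XY)=XY-1\) and \(b_2\gamma_2=X\).
The choice \(\alpha=-1\), \(\beta=Y\) gives
\[
 \begin{pmatrix}1&0\\-Y&1\end{pmatrix}
 \begin{pmatrix}X^2Y&XY\\XY&XY^2\end{pmatrix}
 =\begin{pmatrix}XY&0\\0&XY(XY-1)\end{pmatrix}
 \begin{pmatrix}X&1\\-1&0\end{pmatrix},
\]
and both sides of \eqref{eq:column} equal \((-1,X)^{\mathsf T}\).

\section{The degree of the diagonal}

The remaining lemma concerns only Dyck paths and is independent of the
previous section. It is the degree count of \cite[\S4]{arg}, based on the
enumeration by height of de Bruijn, Knuth and Rice \cite{bkr}.

\begin{lemma}\label{lem:degree}
The total degrees of the polynomials \(b_{h(P)}\), \(P\in\PP_n\), add up
to \(\binom{2n}{n}\).
\end{lemma}
\begin{proof}
The degree of \(B_d(XY)\) is \(\varphi(d)\) for \(d>2\), and it is
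\(\varphi(1)+\varphi(2)\) for \(d=2\). The required sum is therefore
\(\sum_{d\ge1}\varphi(d)N_d\), where \(N_d\) is the number of
\(P\in\PP_n\) with \(h(P)\ge d-1\).

For \(j\in\ZZ\) put \(c_j=\binom{2n}{n+j}=c_{-j}\), which is zero for
\(|j|>n\). Consider walks of \(2n\) steps \(\pm1\) that start at \(1\). Of
these, \(\sum_jc_{jd}\) end in \(1+2d\ZZ\) and \(\sum_jc_{jd+1}\) end in
\(-1+2d\ZZ\). Every walk of the second kind meets \(d\ZZ\). Reflection
after the first such visit is a bijection from these walks to the walks of
the first kind that meet \(d\ZZ\). The other walks of the first kind stay
strictly between \(0\) and \(d\) and end at \(1\). They are the translates
of the Dyck paths of height at most \(d-2\). Thus
\(C_n-N_d=\sum_j(c_{jd}-c_{jd+1})\). The term \(j=0\) equals \(C_n\), and
the terms \(\pm j\) combine to give
\[
 N_d=\sum_{m\ge1,\ d\mid m}(c_{m-1}-2c_m+c_{m+1}).
\]
As \(\sum_{d\mid m}\varphi(d)=m\), we obtain
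\(\sum_d\varphi(d)N_d=\sum_{m\ge1}m\,(c_{m-1}-2c_m+c_{m+1})=c_0\).
\end{proof}

\section{The meander matrix and the projector}

The meander Gram matrix \(G_n(x)\) has entry \(x^k\) at \((P,Q)\) when
\(P\) and \(Q\) form \(k\) closed curves. Miller and Stanton observed that
their first conjecture implies their second, which is the next statement.

\begin{corollary}
Over \(\ZZ[x]\), the matrix \(G_n(x)\) has a special Smith form with
entries \(\Psi_2\Psi_3\cdots\Psi_{h(P)+1}\), \(P\in\PP_n\).
\end{corollary}
\begin{proof}
Put \(X=Y=x\) in Theorem~\ref{thm:main}. Then \(J_n\) becomes
\(xG_n(x)\) and \(b_k\) becomes \(x\Psi_2\cdots\Psi_{k+1}\). Divide both
sides by \(x\).
\end{proof}

Finally we recover the denominator bound of Hazi \cite[\S4]{hazi} that is
the input to \cite{arg}. Read a matching as a two-coloured
Temperley--Lieb diagram with the points \(1,\dots,n\) on one side, so that
\(R_n\) is the identity. The Jones--Wenzl projector \(f_n\in K\PP_n\) is
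the unique element that has coefficient \(1\) at \(R_n\) and is killed by
every \(\kappa_i\) with \(i\ne n\).

\begin{corollary}
For \(n\ge2\), the polynomial \(b_n\gamma_n\) in \eqref{eq:T} is a common
denominator for the coefficients of \(f_n\).
\end{corollary}
\begin{proof}
It is a polynomial because \(B_2\) divides \(T\) when \(n\) is even. For
\(i\ne n\) and all \(P\in\PP_{n-1}\) we have
\(\ip{P}{\kappa_ig_n}=\ip{\iota_iP}{g_n}=0\), so \(\kappa_ig_n=0\). Hence
\(f_n=g_n/\gamma_n\), and \(b_n\gamma_nf_n=V^{-1}e\) by
\eqref{eq:column}.
\end{proof}

\end{document}
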